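\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\Orient}{\mathsf{Orient}}
\newcommand{\Greedy}{\mathsf{Greedy}}
\newcommand{\Phase}{\mathsf{Phase}}
\newcommand{\Rew}{\textsf{Stoch-Reward $k$-TSP}}
\newcommand{\Cst}{\textsf{Stoch-Cost $k$-TSP}}
\newcommand{\Jnt}{\textsf{Stoch-Joint $k$-TSP}}
\newcommand{\bmax}{\beta_{\max}}

\title{The Adaptivity Gap of Stochastic $k$-TSP Is Between 4 and 36}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \Rew{}, each vertex of a rooted metric holds an independent random reward that is revealed on arrival. The task is to collect reward $k$ with a tour of minimum expected length. Jiang, Li, Liu and Singla gave a non-adaptive $O(1)$-approximation with a very large constant, and Ene, Nagarajan and Saket showed that the adaptivity gap is at least $e$. We improve both bounds: the gap lies between $4$ and $36$, and a non-adaptive $72$-approximation can be found in randomized polynomial time.

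The same upper bounds hold for the $\ell_p$ norm of the tour length, for every $p\ge1$. In contrast, matching an adaptive policy's failure probability $\epsilon$ up to a constant costs a factor $\Theta(\log\log(1/\epsilon))$ in length. We also give a constant-factor approximation when each vertex has both a reward and a selection cost, arbitrarily correlated. This model contains both problems studied by Jiang et al.

The main tool is a change of measure that compares a fixed set with an adaptively chosen one through their log-Laplace weights. With it, four orienteering tours per phase suffice.
\end{abstract}

\section{Introduction}

A food bank sends out a van to collect $k$ crates of donations. The dispatcher knows the driving times and what each donor tends to give, but the actual amount is learned only at the door. She can plan the route afresh after every stop, or she can hand the driver a fixed list to follow until the van is full. How much longer is the trip with the fixed list?

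Plans of the first kind are called \emph{adaptive}, and those of the second kind \emph{non-adaptive}. The worst-case ratio between their optimal expected lengths is the \emph{adaptivity gap}. Ene, Nagarajan and Saket~\cite{ENS17} introduced this stochastic version of $k$-TSP and asked for its gap. Jiang, Li, Liu and Singla~\cite{JLLS20} proved that the gap is a constant. Their constant is not optimized: one phase of their algorithm may contain $12{,}000$ tours, and following the numbers through their proof gives a bound above $10^8$. As far as we know, no better upper bound for general metrics has appeared since, and the best lower bound has remained the value $e$ from~\cite{ENS17}.

We narrow the range to $[4,36]$ and extend the upper bound to more general objectives and inputs. We state the problems and results next, and then describe the techniques and related work.

\subsection{\Rew}

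\noindent\textbf{\Rew:} The input is a metric $(V,d)$ with a root, a positive integer target $k$, and the distributions of independent rewards $R_v\in\mathbb{Z}_{\ge0}$. A policy starts at the root and learns $R_v$ when it visits $v$. It returns to the root once it has collected reward at least $k$ or has visited every vertex. Its \emph{cost} is the length of its tour.

\smallskip
The original objective is the expected cost. We consider more generally $\|\cost\|_p=(\E[\cost^p])^{1/p}$, which penalizes long tours more heavily as $p$ grows.

\begin{theorem}\label{thm:reward}
For every $p\ge1$, a randomized polynomial-time algorithm computes a non-adaptive policy $\ALG$ for \Rew{} such that
\[
\|\cost(\ALG)\|_p\le 72\,\|\cost(\cA)\|_p\qquad\text{for every adaptive policy }\cA .
\]
The order of the vertices does not depend on $k$. The factor is $96$ for a deterministic polynomial-time algorithm, and $36$ if running time is unrestricted. In particular, the adaptivity gap is at most $36$.
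\end{theorem}

Our lower bound already holds on stars, where the problem is known as stochastic knapsack cover.

\begin{theorem}\label{thm:lower}
The adaptivity gap of \Rew{} is at least $4$, even on weighted stars.
\end{theorem}

Since the factor in Theorem~\ref{thm:reward} does not depend on $p$, one might expect a constant factor for tail probabilities too. This is false, and we determine the loss.

\begin{theorem}\label{thm:tail}
Let $0<\epsilon<1/16$. Suppose that some adaptive policy collects reward $k$ within length $B$ with probability at least $1-\epsilon$. Then one can efficiently find a fixed tour of length $O(B\log\log(1/\epsilon))$ that collects reward $k$ with probability at least $1-9\epsilon$. For arbitrarily small $\epsilon$, there are stars on which every such tour has length $\Omega(B\log\log(1/\epsilon))$.
\end{theorem}

\subsection{\Cst{} and a Common Generalization}

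Jiang et al.~\cite{JLLS20} also introduced \Cst{}, in which all rewards equal $1$ and each vertex has a random selection cost. They obtained an $O(1)$-approximation for it by a separate analysis and a dynamic program. We treat a problem that contains both versions.

\smallskip
\noindent\textbf{\Jnt:} Visiting $v$ reveals a pair $(R_v,C_v)\in\mathbb{Z}_{\ge0}\times\mathbb{R}_{\ge0}$. The two entries may be correlated, but pairs at different vertices are independent. A \emph{bundle} is a set of vertices with total reward at least $k$, and its \emph{price} is the sum of its $C_v$. A policy must select a bundle of visited vertices, and its cost is the tour length plus the price. If $V$ contains no bundle, it must visit every vertex and selects nothing.

\begin{theorem}\label{thm:joint}
For every $p\ge1$, \Jnt{} has a randomized polynomial-time non-adaptive $160$-approximation for the objective $\|\cost\|_p$. The factor is $255$ if a vertex can be selected only while the tour is at that vertex.
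\end{theorem}

\subsection{High-level Techniques}

We keep the outline of~\cite{JLLS20}. The algorithm works in phases with geometrically growing budgets. In each phase it repeatedly solves orienteering instances, and it looks for a critical scale at which these turn from ``poor'' to ``rich''. We change the vertex weights, the analysis of a phase, and the way two scales are combined.

\smallskip\noindent\textbf{\Rew.}
Give vertex $v$ the weight $h_v=-\ln\E[e^{-\beta R_v}]$ in place of a truncated mean. Let $T$ be our fixed set and let $S$ be the set visited by an adaptive policy that reaches the target. If $T$ misses the target, then $S\setminus T$ holds more reward than $T\setminus S$. Jiang et al.\ bound these two rewards separately by concentration inequalities, which take effect only after many repetitions. We instead insert the exponential martingale of $S\setminus T$, which has mean one even given all rewards in $T$. This gives
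\[
\p[T\text{ misses the target}]\le\E\Big[\exp\Big(\sum_{v\in S}h_v-\sum_{v\in T}h_v\Big)\Big].
\]
Thus a small additive lead in weight already makes failure less likely by a constant factor. To apply this to a policy cut off at a budget, we also need that no short tour finds much weight outside $T$. Four tours provide both properties.

\smallskip\noindent\textbf{\Jnt.}
Here we apply the same argument to the reward minus a multiple of the selection cost. If $T\setminus S$ has enough of this net value, we can exchange vertices to move the adaptive policy's bundle into our set at a bounded price.

\subsection{Further Related Work}

For stochastic knapsack cover, Deshpande, Hellerstein and Kletenik~\cite{DHK16} gave an adaptive $2$-approximation. Ghuge, Gupta and Nagarajan~\cite{GGN21} simplified critical scaling in that case and obtained an order that is independent of the target. They also showed that a fixed set of cost $O(\delta^{-1}\log\delta^{-1})B$ collects as much reward as any given adaptive policy of cost $B$, except with probability $\delta$. Theorem~\ref{thm:tail} asks only to reach the target, which permits a much milder dependence on the error.

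Al-Thani, Cui and Nagarajan~\cite{ACN22} bound the moments of the adaptive greedy policy for submodular cover. The maximization counterpart of our problem, stochastic orienteering, has an unbounded adaptivity gap~\cite{BN14}.

Several of our ingredients are classical. The weights $h_v$ are lower-tail versions of the effective sizes used in stochastic load balancing~\cite{KRT00}, and the martingale is Wald's~\cite{Wal44}. Combining two solutions at a breakpoint is familiar from Lagrangian relaxation~\cite{JV01}, and randomly shifted budgets are familiar from minimum latency~\cite{GK98}. Both lower bounds use a device from~\cite{ENS17}, a vertex whose reward reveals the scale of the remaining target.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and basic tools. Section~\ref{sec:approach} gives the algorithm and the part of the analysis shared by both problems. Section~\ref{sec:reward} proves Theorems~\ref{thm:reward}--\ref{thm:tail}, and Section~\ref{sec:joint} proves Theorem~\ref{thm:joint}.

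\section{Preliminaries}\label{sec:prelim}

Let $n=|V|$, and write $x(A)=\sum_{v\in A}x_v$ for any vertex quantity $x$. Distributions have finite support and are given explicitly, and $R_{\max}\ge1$ is an upper bound on the rewards in these supports. We regard \Rew{} as the case $C_v\equiv0$ of \Jnt.

\subsection{Adaptive vs Non-Adaptive Algorithms}

An adaptive policy is a decision tree. By fixing its coins, we may assume that the policy $\cA$ we compare against is deterministic. A non-adaptive policy visits vertices in an order chosen in advance. It uses the outcomes only to decide when to stop and what to select.

Tours start and end at the root. A set is \emph{$B$-short} if a tour of length at most $B$ visits it. The \emph{$B$-truncation} of $\cA$ follows $\cA$, but halts before any visit that would make the distance walked, plus the distance back to the root, exceed $B$. The set it visits is always $B$-short. If $\cost(\cA)\le B$, it visits everything that $\cA$ visits.

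\subsection{Probability Identities}

\begin{lemma}\label{lem:wald}
Let $Z_v$ be a function of the outcome at $v$, and let $h_v=-\ln\E[e^{-Z_v}]$. Let $T$ be a fixed set, and let $S$ be the set visited by a possibly truncated adaptive policy. Put
\[
M=e^{h(S\setminus T)-Z(S\setminus T)},\qquad M'=e^{h(T\setminus S)-Z(T\setminus S)} .
\]
Then $\E[M\mid\text{the outcomes in }T]=1$ and $\E[M'\mid\text{the run of the policy}]=1$.
\end{lemma}

\begin{proof}
Fix the outcomes in $T$. When the policy moves to a new vertex $v\notin T$, the outcome at $v$ is independent of the history. So the factor $e^{h_v-Z_v}$ has conditional mean $1$. There are at most $n$ moves, which proves the first identity.

A run is a leaf of the decision tree. The event of reaching a given leaf involves only the vertices on the path to it. Given that event, all other outcomes keep their product distribution. This proves the second identity.
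\end{proof}

\subsection{A Bi-Criteria Algorithm for Orienteering}

The following is the bi-criteria routine of~\cite{JLLS20} with an explicit constant. Appendix~\ref{app:prelim} contains the proof, along with remarks on other notions of tour length.

\begin{lemma}\label{lem:orient}
Let $\rho=2$. Given weights $w_v\in[0,K]$, a budget $B$ and an error $\eta>0$, one can find in time polynomial in the input size and $K/\eta$ a tour $A=\Orient(B,w,\eta)$ of length at most $\rho B$ such that $w(A)\ge w(A')-\eta$ for every $B$-short set $A'$. With unrestricted running time, one can take $\rho=1$.
\end{lemma}

\section{Our Approach via Laplace Weights and a Change of Measure}\label{sec:approach}

\subsection{A Meta-Algorithm}

The algorithm has five parameters: a threshold $L>0$, an error $\eta>0$, a cap $K>L+\eta$, and two numbers $b,\kappa\ge0$ that matter only when there are selection costs. Let $\bmax=K+b$.

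Consider a phase with budget $B$, and let $U$ be the set of vertices already scheduled. The \emph{score} and \emph{weight} of $v$ at \emph{scale} $\beta\in[0,\bmax]$ are
\begin{equation}\label{eq:score}
Z^\beta_v=\min\big\{K,\,(\beta R_v-bC_v/B)^+\big\}\cdot\one[C_v\le B,\ v\notin U],
\qquad h^\beta_v=-\ln\E\big[e^{-Z_v^\beta}\big].
\end{equation}
Both lie in $[0,K]$. The procedure $\Phase(U,B)$ of Section~\ref{sec:four} uses these weights to return at most four tours, each of length at most $\rho B$. We identify a collection of tours with its vertex set.

\medskip\noindent\textbf{Algorithm 1 (the order of the vertices).}
\begin{enumerate}
\item Let $\gamma=11/6$. Choose $\delta>0$ so that $2(1+\kappa)\delta$ is the smallest positive number among the distances and the possible selection costs. Draw $\xi$ uniformly from $[0,1]$, or take $\xi=0$ in the deterministic version. Put $B_i=\delta\gamma^{i-\xi}$ for $i\in\mathbb{Z}$.
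\item Let $U_0$ be the set of vertices at distance zero from the root.
\item For $i=1,2,\dots$, while $U_{i-1}\ne V$: call $\Orient$ with budget $B_i$, unit weights and error $1/2$. If the tour covers $V$, let $T_i$ be this tour. Otherwise let $T_i=\Phase(U_{i-1},B_i)$. Put $U_i=U_{i-1}\cup T_i$.
\item List the vertices by first appearance in $U_0,T_1,T_2,\dots$.
\end{enumerate}

The test in Step 3 succeeds whenever $V$ is $B_i$-short, so there are polynomially many phases.\footnote{We describe the algorithm with exact real numbers. Computing weights to within $\eta/(100n)$, and drawing $\xi$ from a fine grid, changes the estimates by less than the slack in our constants.} The target $k$ is never used.

Set $U_i=U_0$ for $i<0$, and $U_i=V$ after the last phase. Say that we are \emph{done at $i$} if $U_i$ contains a bundle of price at most $\kappa B_i$, or if $U_i=V$ and no bundle exists. Being done at $i$ implies being done at $i+1$. Let $I$ be the first index at which we are done. By the choice of $\delta$, being done at $0$ implies being done at every index, and then we put $I=-\infty$ and $B_I=0$. The tours up to phase $I$ have total length at most
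\begin{equation}\label{eq:length}
4\rho\sum_{i\le I}B_i=\frac{4\rho\gamma}{\gamma-1}B_I=8.8\,\rho B_I .
\end{equation}

The analysis needs one deterministic fact about the scores, which we verify separately for the two problems.

\medskip\noindent\textbf{Exchange property.}
For all $U,T,S\subseteq V$, all $B>0$ and every outcome, the following holds. If $S$ contains a bundle of price at most $B$, and $U\cup T$ contains no bundle of price at most $\kappa B$, then
\begin{align}
Z^\beta(S\setminus T)&\ge\min\{K,\ Z^\beta(T\setminus S)-b\}\qquad\text{for all }\beta\in[0,\bmax],\label{eq:ex1}\\
Z^{\bmax}(S\setminus T)&\ge K.\label{eq:ex2}
\end{align}

The progress made in a phase is measured by the two numbers
\begin{equation}\label{eq:qg}
q_0=\frac{e^{\,b+2\eta-11L/5}}{1-e^{L+\eta-K}},\qquad g_0=\frac{e^{L+\eta}}{1-e^{L+\eta-K}} .
\end{equation}

\begin{lemma}[Key Lemma]\label{lem:key}
Assume the exchange property. Let $p\ge1$, and let $q,g>0$ satisfy $q_0\le q^p$, $g_0\le g^p$, $q\gamma<1$ and $g\ge1+q$. Then $\|B_I\|_p\le\Gamma\,\|\cost(\cA)\|_p$ for every adaptive policy $\cA$, where
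\[
\Gamma=\max\Big\{\gamma g,\ \frac{(\gamma-1)(g-q)}{(1-q\gamma)\ln\gamma}\Big\}\ \text{ for uniform }\xi,
\qquad
\Gamma=\frac{\gamma(g-q)}{1-q\gamma}\ \text{ for }\xi=0 .
\]
\end{lemma}

The rest of this section analyzes a single phase. Appendix~\ref{app:key} sums over the phases to obtain Lemma~\ref{lem:key}.

\subsection{Four Tours Suffice}\label{sec:four}

\noindent\textbf{Algorithm 2: $\Greedy(\beta)$.}
\begin{enumerate}
\item Let $A_1=\Orient(B,h^\beta,\eta)$.
\item For $j=1,2,3,4$: obtain $w$ from $h^\beta$ by setting the weights on $A_1\cup\dots\cup A_j$ to zero, and let $A_{j+1}=\Orient(B,w,\eta)$. If $w(A_{j+1})\le L$, call $\beta$ \emph{poor} and return $A_1,\dots,A_j$.
\item Call $\beta$ \emph{rich} and return $A_1,\dots,A_5$.
\end{enumerate}

Scale $0$ is poor, because all its weights vanish.

\medskip\noindent\textbf{Algorithm 3: $\Phase(U,B)$.}
\begin{enumerate}
\item If $\bmax$ is poor, set $\beta=\bmax$ and return the tours of $\Greedy(\beta)$.
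\item Otherwise bisect $[0,\bmax]$, keeping the left end $\beta$ poor and the right end $\beta'$ rich, until $\beta'-\beta\le\eta/(nR_{\max})$.
\item Let $j$ be the number of tours of $\Greedy(\beta)$. Return them together with $4-j$ of the five tours of $\Greedy(\beta')$, chosen to maximize the $h^\beta$-weight of the union.
\end{enumerate}

The bisection does not require richness to be monotone in the scale. It takes $O(\log(nR_{\max}\bmax/\eta))$ steps.

\begin{lemma}\label{lem:four}
Let $T=\Phase(U,B)$, and let $\beta$ be its final poor scale. Every $B$-short set $A$ satisfies
\begin{enumerate}
\item[(i)] $h^\beta(A\setminus T)\le L+\eta$;
\item[(ii)] $h^\beta(T)\ge h^\beta(A)+\frac{11}{5}L-2\eta$, provided that $\beta\ne\bmax$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h=h^\beta$, and let $P\subseteq T$ be the union of the $j$ tours of $\Greedy(\beta)$. The last call to $\Orient$ found weight at most $L$ outside $P$. Hence $h(A\setminus P)\le L+\eta$, which gives (i).

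For (ii), let $\mu$ be the largest $h$-weight of a $B$-short set. The first tour has weight at least $\mu-\eta$, and each later tour adds more than $L$. So
\[
h(P)\ge\mu-\eta+(j-1)L .
\]
Let $Q$ be the union of the five tours of $\Greedy(\beta')$. Pointwise we have $0\le Z_v^{\beta'}-Z_v^\beta\le\eta/n$, and therefore $0\le h_v^{\beta'}-h_v\le\eta/n$. The same reasoning at scale $\beta'$ now gives
\[
h(Q)\ge h^{\beta'}(Q)-\eta\ge\mu-2\eta+4L .
\]
Put $f=(4-j)/5$. A uniformly random choice of $4-j$ of the five tours covers each vertex of $Q\setminus P$ with probability at least $f$. The best choice therefore satisfies
\[
h(T)\ge h(P)+f\,h(Q\setminus P)\ge(1-f)h(P)+f\,h(Q)\ge\mu-2\eta+\big((1-f)(j-1)+4f\big)L .
\]
For $j=1,2,3,4$, the coefficient of $L$ equals $\frac{12}5,\frac{11}5,\frac{12}5,3$.
\end{proof}

\subsection{The Change of Measure}

\begin{lemma}\label{lem:phase}
Assume the exchange property, and let $T=\Phase(U,B)$. Let $S$ be the set visited by the $B$-truncation of an adaptive policy. Let $W$ be the event that $S$ contains a bundle of price at most $B$. Let $F$ be the event that $U\cup T$ contains no bundle of price at most $\kappa B$. Then, for every outcome $\sigma$ of the vertices in $U$,
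\[
\p[F\mid\sigma]\le q_0\,\p[W\mid\sigma]+g_0\,\p[\overline W\mid\sigma].
\]
\end{lemma}

\begin{proof}
Condition on $\sigma$ throughout. The outcomes remain independent, and the weights are unchanged because the scores vanish on $U$. Write $Z=Z^\beta$ and $h=h^\beta$ for the scale $\beta$ of Lemma~\ref{lem:four}, and define $M,M'$ as in Lemma~\ref{lem:wald}.

The event $F$ is determined by the outcomes in $T$. The first identity of Lemma~\ref{lem:wald} therefore gives
\begin{equation}\label{eq:split}
\p[F]=\E[\one_F M]=\E[\one_{F\cap W}M]+\E[\one_{F\cap\overline W}M].
\end{equation}
Since $S$ is $B$-short, Lemma~\ref{lem:four}(i) gives $M\le e^{L+\eta-Z(S\setminus T)}$. In particular, the last term of \eqref{eq:split} is at most $e^{L+\eta}\,\p[\overline W]$.

Now consider an outcome in $F\cap W$. If $Z(S\setminus T)\ge K$, then $M\le e^{L+\eta-K}$. Otherwise $\beta\ne\bmax$ by \eqref{eq:ex2}, and $Z(S\setminus T)\ge Z(T\setminus S)-b$ by \eqref{eq:ex1}. In this case Lemma~\ref{lem:four}(ii) gives
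\[
M\le e^{\,b+h(S\setminus T)-Z(T\setminus S)}=e^{\,b+h(S)-h(T)}M'\le e^{\,b+2\eta-11L/5}M' .
\]
The event $W$ is determined by the run of the truncated policy, so $\E[\one_WM']=\p[W]$ by the second identity. Substituting into \eqref{eq:split},
\[
\p[F]\le e^{L+\eta-K}\,\p[F]+e^{\,b+2\eta-11L/5}\,\p[W]+e^{L+\eta}\,\p[\overline W].
\]
Solving for $\p[F]$ proves the lemma.
\end{proof}

\section{\Rew}\label{sec:reward}

\subsection{The Algorithm}

Run Algorithm 1 with
\[
L=0.7p,\qquad K=12p,\qquad \eta=10^{-5}p,\qquad b=\kappa=0 .
\]
Visit the vertices in the resulting order, and return to the root when the reward reaches $k$ or the list ends. Outside $U$, the score is simply $\min\{K,\beta R_v\}$. Since $K/\eta$ is a constant, the running time is polynomial for $\rho=2$.

\subsection{Proof of Theorem~\ref{thm:reward}}

\begin{lemma}\label{lem:exreward}
If $C_v\equiv0$ and $b=\kappa=0$, the exchange property holds for every $K$.
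\end{lemma}

\begin{proof}
The hypothesis says that $R(S)\ge k>R(U\cup T)$. So $S'=S\setminus(U\cup T)$ satisfies
\[
R(S')>R\big((U\cup T)\setminus S\big)\ge R(T\setminus S).
\]
If $Z^\beta(S\setminus T)<K$, then no score in $S'$ is capped. Hence
\[
Z^\beta(S\setminus T)=\beta R(S')\ge\beta R(T\setminus S)\ge Z^\beta(T\setminus S),
\]
which proves \eqref{eq:ex1}. Since $R(S')>0$, some $v\in S'$ has $R_v\ge1$. Its score at scale $\bmax=K$ is $K$, which proves \eqref{eq:ex2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reward}]
For $x>0$ and $p\ge1$ we have $1-e^{-px}\ge(1-e^{-x})^p$. Thus \eqref{eq:qg} gives
\[
q_0\le\Big(\frac{e^{-1.53998}}{1-e^{-11.29}}\Big)^p\le0.2145^p,
\qquad
g_0\le\Big(\frac{e^{0.70001}}{1-e^{-11.29}}\Big)^p\le2.0145^p .
\]
Apply Lemma~\ref{lem:key} with $q=0.2145$ and $g=2.0145$. Here $g-q=1.8$, $1-q\gamma=0.60675$ and $\gamma g<3.7$. Therefore
\[
\Gamma=\frac{1.5}{0.60675\,\ln(11/6)}<4.079\ \text{ for uniform }\xi,
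\qquad
\Gamma=\frac{3.3}{0.60675}<5.439\ \text{ for }\xi=0 .
\]
By \eqref{eq:length} and the triangle inequality, $\cost(\ALG)\le8.8\rho B_I$. The approximation factor is thus below $35.9\rho$ for uniform $\xi$, and below $47.9\rho$ for $\xi=0$. Taking $\rho=2$ gives $72$ and $96$, and taking $\rho=1$ gives $36$. For any given $k$, some fixed $\xi$ does at least as well as the average, so the bound on the gap is attained by a deterministic order.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\noindent\textbf{Intuition.}
One vertex reveals which type of reward is needed. Higher types can stand in for lower ones, but they pay less often. An adaptive policy probes only the needed type, whereas a fixed order must divide its effort among all types.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix a large integer $N$, and put $\Lambda=2N+1$, $k=\Lambda^N$ and $D=\sum_{j=1}^Nj^{-2}\in[1,2]$. Choose $m$ with $2\Lambda\,(N/(N+1))^m\le1$. The root has no reward and is the center of a star with the following leaves.
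\begin{itemize}
\item One \emph{signal} leaf at distance $1/2$. Its reward is $k-\Lambda^J$, where $\p[J=j]=1/(Dj^2)$ for $1\le j\le N$.
\item For each $1\le i\le N$, there are $m$ leaves of \emph{type} $i$ at distance $1/2$. Each has reward $\Lambda^i$ with probability $1/(i+1)$, and reward $0$ otherwise.
\item One \emph{backup} leaf at distance $\Lambda$, whose reward is always $k$.
\end{itemize}

An adaptive policy can visit the signal, try the leaves of type $J$ until one pays, and use the backup if none does. Its expected cost is at most
\[
1+\E[J+1]+1=\frac{\ln N}{D}+O(1).
\]

Now fix any order of the leaves and an integer $t$ with $2\le t\le2N$. Let $n_i$ be the number of leaves of type $i$ among the first $t$, and put $H_j=\sum_{i\ge j}n_i/i$. Then $\sum_jH_j=\sum_in_i\le t$.

Given $J=j$, the probability that none of these leaves of type at least $j$ pays is
\[
\prod_{i\ge j}\Big(\frac{i}{i+1}\Big)^{n_i}\ge e^{-H_j}.
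\]
In that event the first $t$ leaves, leaving out the backup, hold reward at most $k-\Lambda^j+2N\Lambda^{j-1}<k$. The policy then visits the backup or more than $t$ leaves, and in either case its cost exceeds $t$. Hence
\[
D\cdot\p[\cost>t]\ge\sum_{j=1}^N\frac{e^{-H_j}}{j^2}.
\]

To bound this sum, put $z=t/2\in[1,N]$ and
\[
\phi(w)=\min_{y\ge0}\Big(\frac{e^{-y}}{w^2}+\frac{y}{z^2}\Big)=
\begin{cases}(1+2\ln(z/w))/z^2,&0<w\le z,\\ 1/w^2,&w\ge z.\end{cases}
\]
The function $\phi$ is decreasing. Its integrals over $(0,\infty)$, $(0,1)$ and $(N+1,\infty)$ are $4/z$, $(3+2\ln z)/z^2$ and $1/(N+1)$. Therefore
\[
\sum_{j=1}^N\frac{e^{-H_j}}{j^2}\ \ge\ \sum_{j=1}^N\phi(j)-\frac{t}{z^2}\ \ge\ \int_1^{N+1}\phi(w)\,dw-\frac4t
\ =\ \frac4t-\frac{12+8\ln(t/2)}{t^2}-\frac1{N+1}.
\]
Summing over $t=2,\dots,2N$ gives $\E[\cost]\ge4\ln N/D-O(1)$ for every order. As $N\to\infty$, the ratio of this bound to the adaptive bound tends to $4$.
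\end{proof}

\subsection{Proof of Theorem~\ref{thm:tail}}

\begin{proof}[Upper bound]
We call $\Phase$ repeatedly with the same budget $B$ and decreasing thresholds. Suppose the current set $U$ satisfies $\p[R(U)<k]\le y\epsilon$ for some $y\ge8$. Initially $U=\emptyset$ and $y=1/\epsilon$. Compute $T=\Phase(U,B)$ with
\[
L=\tfrac13\ln y,\qquad K=L+1,\qquad\eta=0.01,\qquad b=\kappa=0 .
\]
Then $q_0\le2e^{-2L}$ and $g_0\le2e^L$. Apply Lemmas~\ref{lem:phase} and~\ref{lem:exreward}, and average over the outcomes $\sigma$ with $R(U)<k$. Since $\p[\overline W]\le\epsilon$, we get
\[
\p[R(U\cup T)<k]\le2y^{-2/3}\cdot y\epsilon+2y^{1/3}\epsilon=4y^{1/3}\epsilon .
\]
Replace $U$ by $U\cup T$ and $y$ by $4y^{1/3}$. This divides $\ln(y/8)$ by $3$, so $y\le9$ after $O(\log\log(1/\epsilon))$ rounds. Each round adds length at most $8B$ and takes time polynomial in the input size and $\log(1/\epsilon)$.
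\end{proof}

\begin{proof}[Lower bound]
Let $k=2^N$ and $D=\sum_{j=1}^Ne^j$. Take a star with edges of length $1/2$, a signal leaf, and leaves $1,\dots,N$. The signal has reward $k-2^{N+1-J}$, where $\p[J=j]=e^j/D$. Leaf $i$ has reward $2^{N+1-i}$ with probability $1-e^{-i}$, and reward $0$ otherwise. Visiting the signal and then leaf $J$ takes length $B=2$ and fails with probability $\epsilon=N/D$. Note that $\ln(1/\epsilon)=\Theta(N)$.

Suppose a fixed tour fails with probability at most $9\epsilon$. Let $i_1<\dots<i_m$ be the numbered leaves on it, and let $H_j$ be the sum of those $i_t$ that are at most $j$. Given $J=j$, the leaves $i>j$ together cannot complete the target, so the tour fails with probability at least $e^{-H_j}$. Thus $e^{j-H_j}\le9N$, that is, $H_j\ge j-c$ with $c=\ln(9N)$.

Write $s_t=i_1+\dots+i_t$ and $s_0=H_0=0$. Taking $j=i_{t+1}-1$ gives $s_{t+1}\le2s_t+c+1$, so $s_m\le2^m(c+1)$. Taking $j=N$ gives $s_m\ge N-c$. The tour therefore has length at least $m=\Omega(\log N)=\Omega(B\log\log(1/\epsilon))$.
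\end{proof}

\section{\Jnt}\label{sec:joint}

\subsection{The Algorithm}

Run Algorithm 1 with
\[
L=p,\qquad K=5p,\qquad\eta=10^{-5}p,\qquad b=p/2,\qquad\kappa=2+K/b=12 .
\]
After visiting $U_i$, for $i=0,1,\dots$, check whether it contains a bundle. If so, find one whose price is within a factor $1.001$ of the cheapest, using the approximation scheme for minimum knapsack (see~\cite{KPP04}). Select this bundle and stop if its price is at most $1.001\kappa B_i$ or if $U_i=V$. Also stop if $U_i=V$ and there is no bundle.

\subsection{Proof of Theorem~\ref{thm:joint}}

\begin{lemma}\label{lem:exjoint}
If $b>0$ and $\kappa=2+K/b$, the exchange property holds.
\end{lemma}

\begin{proof}
Let $X\subseteq S$ be a bundle with $C(X)\le B$, and put $X'=X\setminus(U\cup T)$. By hypothesis, $X\setminus X'$ is not a bundle. So some $v\in X'$ has $R_v\ge1$ and $C_v\le B$. Its score at scale $\bmax=K+b$ is $K$, which proves \eqref{eq:ex2}.

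Suppose \eqref{eq:ex1} fails at a scale $\beta$, and write $Z=Z^\beta$. Then $Z(S\setminus T)<K$ and $Z(S\setminus T)+b<Z(T\setminus S)$. In particular $\beta>0$. No score in $X'$ is capped, and every $v\in X'$ has $C_v\le B$. Hence
\begin{equation}\label{eq:y}
y:=\beta R(X')\le Z(S\setminus T)+b\,C(X')/B<Z(T\setminus S).
\end{equation}
A vertex with positive score satisfies $\beta R_v\ge Z_v$, $C_v\le B$ and $C_v\le\beta R_vB/b$. Build a set $Y$ by adding vertices of $T\setminus S$ with positive score, one at a time, until $\beta R(Y)\ge y$. This is possible by \eqref{eq:y}. The vertices before the last have total price at most $yB/b$, and the last has price at most $B$. By the first inequality in \eqref{eq:y},
\[
C(Y)\le yB/b+B\le KB/b+C(X')+B .
\]
The set $Y$ is disjoint from $X$, and $R(Y)\ge R(X')$. So $(X\setminus X')\cup Y$ is a bundle inside $U\cup T$. Its price is at most $C(X)+KB/b+B\le\kappa B$, a contradiction.
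\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
As in the proof of Theorem~\ref{thm:reward},
\[
q_0\le\Big(\frac{e^{-1.69998}}{1-e^{-3.99999}}\Big)^p\le0.1862^p,
\qquad
g_0\le\Big(\frac{e^{1.00001}}{1-e^{-3.99999}}\Big)^p\le2.77^p .
\]
Lemma~\ref{lem:key} with $q=0.1862$, $g=2.77$ and uniform $\xi$ gives $\Gamma<5.394$.

If $I=-\infty$, the algorithm stops at once and pays nothing. Otherwise it stops by phase $I$. Under either stopping rule the price paid is at most $1.001\kappa B_I$. By \eqref{eq:length} with $\rho=2$, the total cost is at most $(17.6+12.012)B_I$, and $29.612\,\Gamma<160$.

If vertices must be selected on the spot, the algorithm repeats its tour once to collect the chosen bundle. The cost is then at most $(35.2+12.012)B_I$, and $47.212\,\Gamma<255$. Every adaptive policy for this version is also a policy for \Jnt{}, so the comparison with $\cA$ remains valid.
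\end{proof}

\appendix

\section{Missing Proofs in Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:orient}]
Exhaustive search gives $\rho=1$. For $\rho=2$ we use Garg's theorem~\cite{Gar05}: given a rooted metric and an integer $m$, one can find in polynomial time a tour through the root and at least $m$ points whose length is at most twice the minimum.

Keep the root, and place $m_v=\lfloor nw_v/\eta\rfloor$ points at the location of each vertex $v$. Run Garg's algorithm for every possible $m$. Among the resulting tours of length at most $2B$, take one with the most points, and let $A$ be the set of vertices it visits. Every $B$-short set $A'$ then satisfies $\sum_{v\in A}m_v\ge\sum_{v\in A'}m_v$. Rounding loses at most $\eta/n$ per vertex, so $w(A)\ge w(A')-\eta$.
\end{proof}

\paragraph{Tours that need not return.}
In this variant, define $B$-short sets and truncations by the length of a path from the root. For any fixed $\varepsilon>0$, Chaudhuri, Godfrey, Rao and Talwar~\cite{CGRT03} find in polynomial time a rooted tree on at least $m$ points, of length at most $1+\varepsilon$ times that of the shortest rooted path on $m$ points. Doubling this tree gives Lemma~\ref{lem:orient} with $\rho=2.001$. The factors $72$, $96$, $160$ and $255$ are unchanged.

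\paragraph{Subadditive costs.}
The bound of $36$ uses only that the length of a shortest tour through a set is monotone and subadditive. It therefore holds for every monotone subadditive cost of the probed set that vanishes on $\emptyset$.

\section{Missing Proofs in Section~\ref{sec:approach}}\label{app:key}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Write $s=\cost(\cA)$, and fix $\xi$ for now. Put $u_i=\p[I>i]$ and $u_i^*=\p[s>B_i]$. We claim that
\begin{equation}\label{eq:rec}
u_i\le q^pu_{i-1}+(g^p-q^p)\,u_i^*\qquad\text{for all }i\in\mathbb{Z}.
\end{equation}
Since $g^p-q^p\ge g-q\ge1$, the claim holds whenever $u_i\le u_i^*$. There are three cases.
\begin{itemize}
\item Suppose $i\le0$. Then $s\le B_i$ forces $s=0$, and so we are done at $i$. Hence $u_i\le u_i^*$.
\item Suppose $U_i=V$. If $s\le B_i$, then either no bundle exists, or some bundle has price at most $B_i$. In the latter case some bundle has price at most $\kappa B_i$, since \eqref{eq:ex2} cannot hold for $U=V$. Again $u_i\le u_i^*$.
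\item Otherwise $T_i=\Phase(U_{i-1},B_i)$ and $V$ is not $B_i$-short. If $s\le B_i$, then $\cA$ has not visited every vertex, so it has selected a bundle. Thus the event $W$ of Lemma~\ref{lem:phase} occurs. For each outcome $\sigma$ of $U_{i-1}$, that lemma gives
\[
\p[I>i\mid\sigma]\le q^p+(g^p-q^p)\,\p[s>B_i\mid\sigma].
\]
The event $I>i-1$ is determined by $\sigma$ and contains the event $I>i$. Averaging over the $\sigma$ in it gives \eqref{eq:rec}.
\end{itemize}

The sum $\sum_iB_i^pu_i$ is finite, because $u_i=0$ for large $i$. Multiplying \eqref{eq:rec} by $B_i^p$ and summing over $i$ gives
\[
\big(1-(q\gamma)^p\big)\sum_iB_i^pu_i\le(g^p-q^p)\sum_iB_i^pu_i^* .
\]
Since $B_I^p=(\gamma^p-1)\sum_{i<I}B_i^p$, it follows that
\[
\E[B_I^p]\le\frac{(\gamma^p-1)(g^p-q^p)}{1-(q\gamma)^p}\ \E\Big[\sum_{i:\,B_i<s}B_i^p\Big].
\]
For fixed $\xi$, the inner sum is at most $s^p/(1-\gamma^{-p})$. Its average over uniform $\xi$ is
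\[
\frac1{\ln\gamma}\int_0^sx^{p-1}\,dx=\frac{s^p}{p\ln\gamma}.
\]
Put $\lambda_p=1$ in the first case and $\lambda_p=(1-\gamma^{-p})/(p\ln\gamma)$ in the second. Then
\[
\E[B_I^p]\le(\gamma g)^p\,\Theta_p\,\E[s^p],\qquad\text{where }\ \Theta_p=\lambda_p\,\frac{1-(q/g)^p}{1-(q\gamma)^p}.
\]

We have $\lambda_p\le\lambda_1$, because $(1-e^{-x})/x$ is decreasing. By convexity of $x^p$, the function $(1-x^p)/(1-x)$ is nondecreasing on $[0,1)$. As $q/g<q\gamma<1$, these two facts give $\Theta_p\le\Theta_1$. Hence
\[
\|B_I\|_p\le\gamma g\max\{1,\Theta_1\}\,\|s\|_p .
\]
In both cases $\gamma g\max\{1,\Theta_1\}=\Gamma$.
\end{proof}

\end{document}
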